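# FC-groups, Cohen reals and Kurepa trees: a short proof of Brendle's equiconsistency theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomkinson asked whether an FC-group can have a centre of index $\kappa>\omega$ although each of its abelian subgroups has fewer than $\kappa$ conjugates. Brendle showed that the non-existence of such groups for $\kappa=\omega_1,\omega_2$ is equiconsistent with an inaccessible cardinal. We prove this by a few counting arguments. The same arguments give his other main results, and show that his extraspecial example exists exactly when there is a weak Kurepa tree.

## Introduction

**The problem and its background.** An FC-group is a group whose conjugacy classes are finite. For an infinite cardinal $\kappa$, consider three conditions on such a group $G$.

(i) $|G/Z(G)|<\kappa$.

(ii) Every subgroup of $G$ has fewer than $\kappa$ conjugates.

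(iii) Every abelian subgroup of $G$ has fewer than $\kappa$ conjugates.

Each implies the next. For $\kappa=\omega$ they are equivalent, by work of B. H. Neumann and Eremin. Tomkinson [6] extended this to uncountable $\kappa$ under a hypothesis on centralizers (see 1.3), and asked whether the hypothesis is needed [7, Question 7A]. Call an FC-group a *$\kappa$-counterexample* if it satisfies (iii) but not (i). Brendle [1] studied the cases $\kappa=\omega_1$ and $\kappa=\omega_2$.

**The results.** We keep the lettering of [1], and write $I$ for "there is an inaccessible cardinal". The main theorem of [1] consists of the following two statements and their corollary.

**Theorem D.** *If there is a Kurepa tree, then for every prime $p$ there is an extraspecial $p$-group of size $\omega_2$ whose maximal abelian subgroups all have index at most $\omega_1$.*

**Theorem E.** *If $ZFC+I$ is consistent, then it is consistent that (i)–(iii) are equivalent for all FC-groups, both for $\kappa=\omega_1$ and for $\kappa=\omega_2$.*

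**Corollary.** *These theories are equiconsistent:*

*(a) $ZFC+I$;*

*(b) $ZFC$ + "for $\kappa=\omega_1,\omega_2$, every FC-group with $|G/Z(G)|=\kappa$ has an abelian subgroup with $\kappa$ conjugates";*

*(c) $ZFC$ + "every extraspecial $p$-group of size $\omega_2$ has an abelian subgroup with $\omega_2$ conjugates".*

We also reprove the results of [1] on $\omega_1$.

**Theorem A.** *Under $CH$ there is an $\omega_1$-counterexample with $|G/Z(G)|=\omega_1$.*

**Theorem B.** *If $ZFC$ is consistent, then it is consistent that there is no $\omega_1$-counterexample.*

**Theorem C.** *No $\omega_1$-counterexample has a finite derived subgroup.*

Brendle suggested in [1, 5.4] that a weak Kurepa tree should suffice in Theorem D. We confirm this; we have not seen the result elsewhere.

**Theorem F.** *A group as in Theorem D exists if and only if there is a weak Kurepa tree.*

**Comparison with the earlier proof.** The only earlier proof known to us is that of [1]. We follow its plan: a tree of centralizers, a generic abelian subgroup in Mitchell's model, and a Shelah–Steprāns group extended by the branches of a tree. Its three technical steps are replaced as follows.

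1. The argument in [1, 5.7] works inside Mitchell's forcing, with nested names and two $\Delta$-system refinements. We use a pigeonhole argument on supports of reals (3.2), a familiar device for Cohen extensions. The definition of Mitchell's forcing is never needed.
2. The $\Delta$-system and commutator calculations of [1, 5.3] give way to the observation that one subspace has countable index (4.3).
3. Tomkinson's proof of [1, Theorem 3.2] uses induction, primary decomposition, heights and Prüfer's theorem. We use one homomorphism into $(\mathbb Q/\mathbb Z)^k$ (2.1), and need no reduction to periodic groups. The idea of fixing a finite group of commutators and finding a large subgroup that avoids it is Tomkinson's.

**Plan of the paper.** The published results we quote are stated in §1; all of them are also used in [1]. No result of [1] is assumed. Sections 2–4 contain the complete proof of the main theorem, and Theorem B comes with it. Section 5 treats Theorems A, C and F.

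**Notation.** From now on $\kappa$ is regular and uncountable. A subset $U$ of the group $G$ under discussion is *small* if $[G:C_G(U)]<\kappa$. Subsets and finite unions of small sets are small, and a small set generates a small subgroup. In an FC-group, finite sets are small and countable sets have countable normal closure.

## § 1. Preliminaries

**1.1. Trees.** A *weak Kurepa tree* is a tree of height $\omega_1$ with levels of size at most $\omega_1$ and at least $\omega_2$ uncountable branches. It is a *Kurepa tree* if its levels are countable. Two distinct uncountable branches share only countably many nodes. By a theorem of Solovay, if there is no Kurepa tree then $\omega_2$ is inaccessible in $L$ [3, VII, Exercise B9].

**1.2. Forcing.** Let $c=\langle c_\xi:\xi<\theta\rangle$ be generic over $\mathcal M$ for adding $\theta$ Cohen reals. We use two standard facts [3, VII and VIII].

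- Every real of $\mathcal M[c]$ lies in $\mathcal M[c\restriction S]$ for some countable $S\subseteq\theta$ in $\mathcal M$, called a *support* of the real.
- Each $c_\xi$ is Cohen over $\mathcal N=\mathcal M[c\restriction(\theta\setminus\{\xi\})]$. It therefore adds an $\mathcal N$-generic filter for every partial order that is countable in $\mathcal N$.

**Theorem** (Mitchell [4, §3 and 4.7]). *If $\mathcal M\models GCH$ and $\theta$ is inaccessible in $\mathcal M$, then $\mathcal M[c]$ has a generic extension with no new reals in which $\theta=\omega_2$ and there is no weak Kurepa tree.*

**1.3. Groups.** We quote two theorems of $ZFC$. A short proof of the second is added in 5.4.

**Theorem** (Shelah and Steprāns [5]). *For every prime $p$ there is an extraspecial $p$-group of size $\omega_1$ with no uncountable abelian subgroup.*

Passing to the quotient by the centre, we obtain an $\mathbb F_p$-space of dimension $\omega_1$ with an alternating form whose isotropic subspaces are all countable. Here *isotropic* means that the form vanishes identically on the subspace.

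**Theorem** (Tomkinson [6]). *If an FC-group satisfies (iii) and all its subsets of size less than $\kappa$ are small, then it satisfies (i).*

## § 2. Centralizers and normalizers

**2.1. Lemma.** *Let $A$ be a countable abelian subgroup of an FC-group $G$. If $A$ is not small, then some subgroup of $A$ has at least $\kappa$ conjugates.*

*Proof.* We may assume $[G:N_G(A)]<\kappa$, so that $[N_G(A):C_G(A)]\ge\kappa$. For $g\in N_G(A)$, the map $\delta_g(a)=a^{-1}a^g$ is an endomorphism of $A$. Its image is finite, because $g$ has finitely many conjugates. Since $A$ has only countably many finite subgroups, there are a finite $C\le A$ and a set $S\subseteq N_G(A)$ of size $\kappa$ such that the maps $\delta_g$ $(g\in S)$ are distinct and take values in $C$.

Embed $C$ in some $(\mathbb Q/\mathbb Z)^k$. By divisibility, the embedding extends to a homomorphism on $A$. Its kernel $B$ satisfies $B\cap C=1$. Finitely generated subgroups of $A/B$ have $k$ generators, so the largest quotient of $A/B$ of exponent dividing $|C|$ is finite. Hence $\operatorname{Hom}(A/B,C)$ is finite.

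For $g\in S$, the conjugate $B^g=\{b\,\delta_g(b):b\in B\}\le B\times C$ is the graph of $\delta_g\restriction B$. Thus $B^g=B^h$ implies that $\delta_g$ and $\delta_h$ differ by an element of $\operatorname{Hom}(A/B,C)$. So $g\mapsto B^g$ is finite-to-one on $S$. ∎

**2.2. Lemma.** *Let $G$ be a $\kappa$-counterexample. Suppose that $\kappa=\omega_1$, or that $\kappa=\omega_2$ and there is no weak Kurepa tree. Then all countable abelian subgroups of $G$ are small, but some countable normal subgroup is not.*

*Proof.* The first assertion follows from 2.1. For the second it suffices to find a countable set that is not small, and to take its normal closure. Tomkinson's theorem gives a set $U$ of size less than $\kappa$ that is not small. This settles the case $\kappa=\omega_1$.

If $\kappa=\omega_2$, write $U$ as an increasing union of countable sets $U_\alpha$ $(\alpha<\omega_1)$. Form the tree whose $\alpha$-th level consists of the cosets of $C_G(U_\alpha)$, labelled by $\alpha$, with different levels ordered by reverse inclusion. The cosets of $C_G(U)$ give at least $\omega_2$ uncountable branches. So some level has size at least $\omega_2$, and the corresponding $U_\alpha$ is not small. ∎

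## § 3. Cohen reals and abelian subgroups

**3.1.** The partial order in the next proof is essentially that of [1, 4.4].

**Lemma.** *Let $\mathcal N$ be an inner model over which there is a Cohen real, and let $W\in\mathcal N$ be an FC-group with underlying set $\omega$. Then there is an abelian $A\le W$ such that only countably many automorphisms of $W$ in $\mathcal N$ fix $A$ pointwise.*

*Proof.* Order the finite sets of pairwise commuting elements of $W$ by reverse inclusion. Let $A$ be generated by the union of an $\mathcal N$-generic filter.

Let $\sigma\in\mathcal N$ be an automorphism of $W$. Given a condition $F$, either $\sigma$ fixes $C_W(F)$ pointwise, or we can extend $F$ by an element that $\sigma$ moves. By genericity, if $\sigma$ fixes $A$ pointwise, then it fixes some $C_W(F)$ pointwise. This subgroup has finite index, so $\sigma$ is determined by $F$ and by its values on a finite transversal. That leaves countably many possibilities. ∎

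**3.2. Proposition.** *Suppose the universe is an extension of $\mathcal M[\langle c_\xi:\xi<\theta\rangle]$ with the same reals, and $\theta\ge\omega_2$. Let $\kappa\in\{\omega_1,\omega_2\}$. If a countable normal subgroup $W$ of an FC-group $G$ is not small, then some abelian subgroup of $W$ is not small.*

*Proof.* Identify the underlying set of $W$ with $\omega$. Choose $\kappa$ distinct automorphisms $\sigma$ of $W$ induced by $G$. Each pair $(W,\sigma)$ is coded by a real, and so has a countable support.

Some $\xi<\theta$ is omitted by the supports of $\kappa$ of these pairs. If $\kappa=\omega_1$, this is because their union has size at most $\omega_1$. If $\kappa=\omega_2$, each support omits some $\xi<\omega_1$, and the same $\xi$ occurs $\omega_2$ times.

Thus $\mathcal N=\mathcal M[c\restriction(\theta\setminus\{\xi\})]$ contains $W$ and $\kappa$ of the automorphisms. As $c_\xi$ is Cohen over $\mathcal N$, we may take $A$ as in 3.1. If two automorphisms in $\mathcal N$ agree on $A$, their quotient lies in $\mathcal N$ and fixes $A$ pointwise. Restriction to $A$ is therefore countable-to-one on them. So $G$ induces at least $\kappa$ different maps on $A$, that is, $[G:C_G(A)]\ge\kappa$. ∎

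**3.3.** *Proof of Theorems E and B.* By passing to $L$, we may assume $GCH$ in the ground model. In Mitchell's model both 2.2 and 3.2 apply, for $\kappa=\omega_1$ and for $\kappa=\omega_2$. A $\kappa$-counterexample would make their conclusions contradict each other. This proves Theorem E.

For Theorem B, add $\omega_2$ Cohen reals and argue in the same way with $\kappa=\omega_1$. ∎

## § 4. Kurepa trees and alternating forms

**4.1.** We recall the usual passage from forms to groups. Let $[\ ,\ ]:X\times X\to Y$ be an alternating bilinear map of $\mathbb F_p$-spaces. Using an ordered basis of $X$, choose a bilinear $f$ with $f(x,x')-f(x',x)=[x,x']$. Let $\Gamma(X)$ be the set $X\times Y$ with the product
$$(x,y)(x',y')=(x+x',\ y+y'+f(x,x')).$$
This is a group, and the commutator of the two factors is $(0,[x,x'])$. An abelian subgroup therefore projects onto an isotropic subspace $A\le X$, and its centralizer has index $|X/A^\perp|$. If $Y=\mathbb F_p$ and the form is nonzero and nondegenerate, then $\Gamma(X)$ is extraspecial.

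**4.2.** Fix a Kurepa tree $T$ and $\omega_2$ of its uncountable branches. Let $V$ be the $\mathbb F_p$-space with basis $T$. By 1.3, it carries an alternating form $\beta$ with no uncountable isotropic subspace.

Regard each chosen branch as the linear functional on $V$ that is $1$ on the nodes of the branch and $0$ on the other nodes. These functionals span a space $\Phi\le V^*$ of size $\omega_2$. It has two properties.

(1) *If $C\le V$ is countable, then the members of $\Phi$ have only countably many restrictions to $C$.*

Indeed, $C$ is supported below some level. The part of a branch below that level is determined by its node on that level.

(2) *The common kernel of countably many members of $\Phi$ has countable index in $V$.*

It suffices to check this for distinct branches $b_n$ $(n<\omega)$. All but countably many nodes lie on at most one $b_n$. So the linear map $v\mapsto(b_n(v))_n$ takes countably many values on the basis $T$, and hence on $V$.

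Put $X=V\oplus\Phi$, with projections $\pi$ and $\rho$, and give it the alternating form
$$[(v,\varphi),(w,\psi)]=\beta(v,w)+\psi(v)-\varphi(w).$$

**4.3. Lemma.** *If $A\le X$ is isotropic, then $\pi(A)$ is countable.*

*Proof.* Let $C$ be a maximal $\beta$-isotropic subspace of $\pi(A)$. It is countable. For each $w\in C$ choose $\psi_w$ with $(w,\psi_w)\in A$. By (1) and (2), the subspace
$$A_1=\{(v,\varphi)\in A:\ \varphi(w)=\psi_w(v)=0\text{ for all }w\in C\}$$
has countable index in $A$. For $(v,\varphi)\in A_1$ and $w\in C$ we have
$$0=[(v,\varphi),(w,\psi_w)]=\beta(v,w).$$
So $v\in C$ by maximality. Thus $\pi(A_1)\le C$, and $\pi(A)$ is countable. ∎

**4.4.** *Proof of Theorem D.* Let $A\le X$ be isotropic. Then $A^\perp$ contains every $(0,\varphi)$ such that $\varphi$ vanishes on $\pi(A)$. By 4.3 and (1), these $\varphi$ form a subspace of countable index in $\Phi$. Since $|V|=\omega_1$, we get $|X/A^\perp|\le\omega_1$.

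The radical $R=X^\perp$ meets $\Phi$ trivially, because $[(v,0),(0,\varphi)]=\varphi(v)$. So $G=\Gamma(X/R)$ is extraspecial of size $\omega_2$. Isotropic subspaces of $X/R$ lift to isotropic subspaces of $X$, so the centralizer of any abelian subgroup of $G$ has index at most $\omega_1$. A maximal abelian subgroup is its own centralizer. ∎

**4.5.** *Proof of the Corollary.* Theorem E leads from the consistency of (a) to that of (b), and (b) implies (c). In the group of Theorem D, every abelian subgroup has at most $\omega_1$ conjugates. Hence (c) implies that there is no Kurepa tree, and then $L\models ZFC+I$ by 1.1. ∎

## § 5. Complements

Nothing in this section is needed for the main theorem.

**5.1.** The next lemma condenses the induction in [1, 2.2]. Together with our 2.2, it proves Theorem C.

**Lemma.** *If $G'$ is finite and all countable abelian subgroups of $G$ are small, then all countable subgroups of $G$ are small.*

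*Proof.* Otherwise choose a countable subgroup $W$ that is not small, with $|W'|$ least. Then $W'\ne1$. The subgroup $C_W(W')$ has finite index in $W$, so it is not small either. Replacing $W$ by it, we may assume that $W'$ is central in $W$.

Take $M<W'$ of prime index $p$. Commutation induces an alternating form on the countable $\mathbb F_p$-space $W/W'W^p$, with values in $W'/M$. By choosing a symplectic basis of a complement to the radical, we write this space as a sum of two isotropic subspaces. Their preimages generate $W$, so one of them is not small. Its derived subgroup lies in $M$, contrary to the choice of $W$. ∎

Theorems B′ and C′ of [1] follow as well. Suppose that every countable subgroup of an FC-group $G$ has countably many conjugates. By 2.1 and either 3.2 or the lemma above, every countable subgroup then has a centralizer of countable index, provided that we are in the Cohen model or that $G'$ is finite.

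**5.2.** *Proof of Theorem A.* We use the example of [1, 4.2] in linear form. Let $V=\bigoplus_n V_n$ with $\dim V_n=n+1$ over $\mathbb F_p$. By $CH$, list as $L^\alpha$ $(\alpha<\omega_1)$ all subspaces $\bigoplus_n L_n$ in which each $L_n$ is a line in $V_n$.

Choose distinct $\varphi_\alpha\in V^*$ recursively, so that for each $\gamma<\alpha$ the functional $\varphi_\alpha$ vanishes on almost all the lines $L^\gamma_n$. To do so, list the $\gamma<\alpha$ in a sequence, and require $\varphi_\alpha$ to vanish on $L_n^\gamma$ for the first $n$ of them. This leaves at least two choices on every $V_n$, and so uncountably many in all. The span $\Phi$ of the $\varphi_\alpha$ has size $\omega_1$ and has only countably many restrictions to each $L^\gamma$.

On $X=V\oplus\Phi$ define
$$[(v,\varphi),(w,\psi)]=\big(\psi(v)-\varphi(w),\ (v_n\wedge w_n)_n\big)\in\mathbb F_p\oplus\bigoplus_n\Lambda^2V_n .$$
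For fixed $(v,\varphi)$ this takes finitely many values, so $G=\Gamma(X)$ is an FC-group. The radical meets $\Phi$ trivially, so $|G/Z(G)|=\omega_1$. If $A\le X$ is isotropic, its projection to $V$ lies in some $L^\gamma$. Hence $A^\perp$ contains a subspace of countable index in $\Phi$, and $X/A^\perp$ is countable. ∎

**5.3.** *Proof of Theorem F.* A group as in Theorem D is an $\omega_2$-counterexample with finite derived subgroup. By 2.2 and 5.1, it yields a weak Kurepa tree. This direction is [1, 5.4].

Conversely, carry out 4.2 with a weak Kurepa tree $T$. Property (2) is unchanged, and (1) holds with "at most $\omega_1$" in place of "countably many". That is enough for 4.4, so it remains to prove 4.3.

Suppose an isotropic $A$ contains elements $(v_\alpha,\varphi_\alpha)$ $(\alpha<\omega_1)$ with the $v_\alpha$ linearly independent. We may assume that each $\varphi_\alpha$ is a combination of branches $b^i_\alpha$ $(i<n)$, with $n$ fixed. Passing to an uncountable set of indices, we arrange for each $i$ in turn that one of the following holds:

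(a) on each level, only countably many nodes belong to $\bigcup_\alpha b^i_\alpha$;

(b) only countably many nodes belong to $b^i_\alpha$ for more than one $\alpha$.

If (a) fails, take the first level where it fails, and keep uncountably many $\alpha$ whose branches have distinct nodes on that level. Then (b) holds. Both alternatives survive further thinning.

Let $D$ be the countable set of exceptional nodes arising in (b). Let $A'$ consist of those $(v,\varphi)$ in the span of the remaining $(v_\alpha,\varphi_\alpha)$ for which the support of $v$ misses $D$. Then $A'$ has countable index in that span, so $\pi(A')$ is uncountable.

A countable $C\le\pi(A')$ is supported in a countable set $K\subseteq T\setminus D$. For each $i$ there are only countably many traces $b^i_\alpha\cap K$. In case (a) this follows as in (1), and in case (b) the traces are pairwise disjoint. So the members of $\rho(A')$ have only countably many restrictions to $C$. This is all that the proof of 4.3, applied to $A'$, requires of (1). Hence $\pi(A')$ is countable, a contradiction. ∎

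In particular, $CH$ gives a group as in Theorem D, since $2^{<\omega_1}$ is then a weak Kurepa tree.

**5.4.** For completeness we prove Tomkinson's theorem from 1.3, by a recursion of the kind customary in this subject. The FC hypothesis plays no part, as was first shown by Faber and Tomkinson [2].

Suppose that all sets of size less than $\kappa$ are small, but $G$ itself is not. Then a subgroup containing a small subgroup of index less than $\kappa$ is small. Let $A$ be maximal abelian. If $A=C_G(A)$ were small, it would have index less than $\kappa$, and $G$ would be small. So no subgroup of index less than $\kappa$ in $A$ is small.

Choose $a_\alpha\in A$ and $b_\alpha\in G$ for $\alpha<\kappa$ as follows. Embed $D=\langle a_\gamma:\gamma<\alpha\rangle$ in a divisible abelian group of size less than $\kappa$, and extend the embedding to a homomorphism on $A$. Let $E$ consist of the elements of its kernel that commute with all earlier $b_\gamma$. Then $E\cap D=1$ and $[A:E]<\kappa$. Since $D$ is small and $E$ is not, there are non-commuting $a_\alpha\in E$ and $b_\alpha\in C_G(D)$.

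The groups $\langle a_\alpha\rangle$ generate their direct sum, and $a_\alpha$ commutes with $b_\gamma$ exactly when $\alpha\ne\gamma$. Choose $\kappa$ disjoint pairs of indices $\{\alpha,\alpha'\}$ $(\alpha\in J)$ such that $a_\alpha$ and $a_{\alpha'}$ have the same order. Then
$$B_0=\langle a_\alpha:\alpha\in J\rangle\quad\text{and}\quad B_1=\langle a_\alpha a_{\alpha'}:\alpha\in J\rangle$$
intersect trivially. Under (iii), both are normalized by some $g=b_\alpha b_\gamma^{-1}$ with $\alpha\ne\gamma$ in $J$. This $g$ commutes with $a_{\alpha'}$ but not with $a_\alpha$. Hence
$$1\ne[a_\alpha,g]=[a_\alpha a_{\alpha'},g]\in B_0\cap B_1,$$
a contradiction. ∎

## References

1. J. Brendle, Set-theoretic aspects of periodic FC-groups — extraspecial p-groups and Kurepa trees, arXiv:math/9211201 (1992).
2. V. Faber and M. J. Tomkinson, On theorems of B. H. Neumann concerning FC-groups II, *Rocky Mountain J. Math.* **13** (1983), 495–506.
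3. K. Kunen, *Set Theory*, North-Holland, Amsterdam, 1980.
4. W. Mitchell, Aronszajn trees and the independence of the transfer property, *Ann. Math. Logic* **5** (1972), 21–46.
5. S. Shelah and J. Steprāns, Extraspecial p-groups, *Ann. Pure Appl. Logic* **34** (1987), 87–97.
6. M. J. Tomkinson, On theorems of B. H. Neumann concerning FC-groups, *Rocky Mountain J. Math.* **11** (1981), 47–58.
7. M. J. Tomkinson, *FC-groups*, Pitman, London, 1984.
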